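\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\FJ}{\mathcal{FJ}}
\newcommand{\bs}{\backslash}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{\mathfrak o}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
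\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\meta}{\widetilde{\mathrm{SL}}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[A short proof for Fourier--Jacobi periods]{A short proof of the explicit
refined Gan--Gross--Prasad identity for Fourier--Jacobi periods in degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the refined Gan--Gross--Prasad conjecture, Paul, Pitale, Saha and Schmidt
expressed the Petersson norms of the half-integral weight forms attached to a degree 2
Siegel eigenform as sums of central $L$-values. Their proof rests on a long evaluation
of ramified local integrals. We give a short proof by showing that these integrals are
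determined by the unramified one. A single Hecke relation settles the principal series
case, and the special case follows by passing to a limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Write $e(x)=e^{2\pi ix}$. Let $k$ be even, and let
\[
 F(\mat{\tau}{z}{z}{\tau'})=\sum_{n,r,l}a(n,r,l)\,e(n\tau+rz+l\tau')
\]
be a Hecke eigenform in $S_k(\Sp_4(\Z))$. For a positive integer $m$, the series
\begin{equation}\label{e:fm}
 f_m(\tau)=\sum_{r=0}^{2m-1}\sum_n a(n,r,m)\,e\big((4nm-r^2)\tau\big)
\end{equation}
lies in the Kohnen plus space $S^+_{k-\frac12}(\Gamma_0(4m))$; see
\cite[Theorem 5.6]{EZ85}. We use the Petersson products
\[
 \langle F,F\rangle=\int_{\Sp_4(\Z)\bs\H_2}|F|^2(\det Y)^{k-3}\,dX\,dY,\qquad
 \langle h,h'\rangle=\frac{\int_{\Gamma_0(4m)\bs\H}h\,\overline{h'}\,y^{k-\frac52}\,dx\,dy}
 {[\SL_2(\Z):\Gamma_0(4m)]}.
\]

Let $\pi_F$ be the representation of $\GSp_4(\A)$ attached to $F$, and let
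$1,\alpha_p^{\pm1},\beta_p^{\pm1}$ be the eigenvalues of its degree 5 Satake parameter
at $p$. For squarefree $C$, let $\B^\new_{2k-2}(C)$ be the set of normalized newforms in
$S_{2k-2}(\Gamma_0(C))$. Such a newform $f$ generates a representation $\pi_f$ of
$\PGL_2(\A)$, with Satake parameters $\delta_p^{\pm1}$ at $p\nmid C$ and Atkin--Lehner
eigenvalues $w_p$ at $p\mid C$. Put
\[
 \LL(F,f)=\frac{L(\frac12,\pi_F\times\pi_f)}{L(1,\pi_F,\Ad)L(1,\pi_f,\Ad)},
\]
where the numerator has degree 10 and archimedean factors are omitted, and put
\[
 r_p(F,f)=\begin{cases}
 \dfrac{2}{p+1}\cdot
 \dfrac{(\alpha_p^{-1/2}+\alpha_p^{1/2})^2(\beta_p^{-1/2}+\beta_p^{1/2})^2}
 {(1+\delta_pp^{-1/2})(1+\delta_p^{-1}p^{-1/2})}&\text{if }p\nmid C,\\[3ex]
 \dfrac{1+w_p}{p+1}&\text{if }p\mid C.
 \end{cases}
\]
The purpose of this paper is to give a short proof of the following result of Paul,
Pitale, Saha and Schmidt \cite[Theorem 1.1]{PPSS}.

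\begin{theorem}\label{t:main}
Suppose that $F$ is not a Saito--Kurokawa lift and that Conjecture \ref{c:GGP} below
holds. Then, for every odd squarefree $m\ge1$,
\begin{equation}\label{e:main}
 \frac{\langle f_m,f_m\rangle}{\langle F,F\rangle}
 =\frac{4\pi^{k+5}}{3(2k-3)\Gamma(k)}\sum_{C\mid m}\ \sum_{f\in\B^\new_{2k-2}(C)}
 \LL(F,f)\prod_{p\mid m}r_p(F,f).
\end{equation}
\end{theorem}

On the way we also reprove the main local theorem of \cite{PPSS} and its identity for an
individual newform $f$. These are Theorems \ref{t:local} and \ref{t:global} below.

\subsection{The refined Gan--Gross--Prasad conjecture}\label{s:conj}
Let $G=\Sp_4$ be defined by the form $\mat{0}{1_2}{-1_2}{0}$, with standard basis
$e_1,\dots,e_4$. The stabilizer of $e_2$ is the Jacobi group $J=\SL_2\ltimes H$. Here
$\SL_2$ acts on $\langle e_1,e_3\rangle$, and the Heisenberg group $H$ consists of the
matrices
\[
 [\lambda,\mu,\kappa]=\left[\begin{smallmatrix}1&&&\mu\\ \lambda&1&\mu&\kappa\\
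 &&1&-\lambda\\&&&1\end{smallmatrix}\right].
\]
In $\SL_2$ we write $n(b)=\mat1b01$ and $t(a)=\mat a00{a^{-1}}$. Let $\psi$ be the
character of $\Q\bs\A$ with $\psi_\infty(x)=e(x)$. The Schr\"odinger--Weil
representation $\omega$ of $\meta_2\ltimes H$ acts on Schwartz functions, and both
locally and globally it satisfies
\begin{equation}\label{e:weil}
 \omega([\lambda,\mu,\kappa])\phi(x)=\psi(\kappa+\lambda\mu+2\mu x)\phi(x+\lambda),
 \qquad \omega(n(b))\phi(x)=\psi(bx^2)\phi(x).
\end{equation}
Put $\Theta(j,\phi)=\sum_{x\in\Q}\omega(j)\phi(x)$ for $\phi\in\mathcal S(\A)$.

Adelic groups carry Tamagawa measures. We give $J(\Z_p)$ volume 1. For
$\tau=x+iy\in\H$ let $g_\tau=n(x)t(\sqrt y)$. In the coordinates
$[\lambda,\mu,\kappa]g_\tau k_\infty$, the measure on $J(\R)$ is
$y^{-2}d\lambda\,d\mu\,d\kappa\,dx\,dy\,dk_\infty$, where $\SO(2)$ has volume 1. The
Tamagawa measure on $J(\A)$ is a constant $C_G$ times the product of the local measures.
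As $\SL_2(\Z)\bs\SL_2(\R)$ has volume $\pi/6$, we have $C_G=\xi(2)^{-1}$, where
$\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.

Let $\pi$ and $\sigma$ be irreducible cuspidal representations of $G(\A)$ and
$\meta_2(\A)$, with $\sigma$ genuine. For pure tensors $\Psi\in\pi$, $\Lambda\in\sigma$
and $\phi\in\mathcal S(\A)$, set
\begin{align*}
 \FJ(\Psi,\Lambda,\phi)&=\int_{J(\Q)\bs J(\A)}\Psi(j)\Lambda(j)
 \overline{\Theta(j,\phi)}\,dj,\\
 I(\Psi_v,\Lambda_v,\phi_v)&=\int_{J(\Q_v)}
 \frac{\langle\pi_v(j)\Psi_v,\Psi_v\rangle\,\langle\sigma_v(j)\Lambda_v,\Lambda_v\rangle\,
 \overline{\langle\omega_v(j)\phi_v,\phi_v\rangle}}
 {\langle\Psi_v,\Psi_v\rangle\langle\Lambda_v,\Lambda_v\rangle
 \langle\phi_v,\phi_v\rangle}\,dj,
\end{align*}
where $\Lambda$ and $\sigma_v$ are extended trivially to $H$. The normalized local
integral is $I^\#=I/\LL(\pi_v,\sigma_v)$, with
\[
 \LL(\pi_v,\sigma_v)=\zeta_v(2)\zeta_v(4)\,
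 \frac{L_\psi(\frac12,\pi_v\times\sigma_v)}{L(1,\pi_v,\Ad)L_\psi(1,\sigma_v,\Ad)}.
\]
The factors $L_\psi$ are formed with the Waldspurger lift of $\sigma_v$ to $\PGL_2$
relative to $\psi_v$. Completed $L$-functions are written $\Lambda(s,\cdot)$. We state
Xue's conjecture \cite{X17,X18} in the normalization of \cite[Conjecture 1]{PPSS}. It is
assumed there for all non-trivial characters of $\Q\bs\A$, but we need it only
for~$\psi$.

\begin{conjecture}\label{c:GGP}
If $\pi$ and $\sigma$ are tempered and almost everywhere generic, then
\[
 \frac{|\FJ(\Psi,\Lambda,\phi)|^2}
 {\langle\Psi,\Psi\rangle\langle\Lambda,\Lambda\rangle\langle\phi,\phi\rangle}
 =2^{-b}\xi(2)^2\xi(4)C_G\,
 \frac{\Lambda_\psi(\frac12,\pi\times\sigma)}{\Lambda(1,\pi,\Ad)\Lambda_\psi(1,\sigma,\Ad)}
 \prod_vI^\#(\Psi_v,\Lambda_v,\phi_v),
\]
with $b=1$ when $\pi$ has cuspidal transfer to $\GL_5$, and $b=2$ when $\pi$ is
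endoscopic.
\end{conjecture}

\subsection{The local integrals}
The substance of Theorem \ref{t:main} lies in the integrals at the primes $p\mid m$,
where $\sigma_p$ is a principal series or a special representation. The only earlier
evaluation known to us is the direct one in \cite[Sections 2.4--2.11]{PPSS}. There, the
inner product on the special representation is built from the derivative of an
intertwining operator, and the integrals are unfolded with the help of a damping factor.
The domain is then cut into fifty regions, Macdonald's formula is summed over each, and
the total is simplified by computer algebra.

We need none of these steps, and we evaluate no non-compact $p$-adic integral. Instead
we start from Xue's unramified formula, which \cite{PPSS} uses only at $p\nmid2m$. In
the principal series case, the eigenvalue equation for the Hecke operator $T(p)$ shows
that the vector of index $p$ and the vector of index 1 are proportional in the
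$J(\Q_p)$-coinvariants. Their local integrals therefore differ by an explicit factor.
For one of the two special representations the integral vanishes for lack of a fixed
vector. For the other it is obtained by letting the parameter of the principal series
tend to $-p^{-1/2}$. To justify the limit we average over $\pi_p$ against the Plancherel
measure, which makes the integrand compactly supported.

These ideas have precedents. The Hecke relation, and the angle between two fixed vectors
that we use with it, are local counterparts of identities of Kohnen and Skoruppa
\cite{KS89} for the index-raising operator $V_p$. Spherical vectors for the Jacobi group
with index of valuation one were determined by Schmidt \cite{S98}. Reaching a special
representation by continuation from the principal series is familiar for triple product
integrals (see \cite{H21}), and the view of local periods as Plancherel densities comes
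from Sakellaridis and Venkatesh \cite{SV17}. From \cite{PPSS} we take the idea of
working on the Jacobi group with a translated spherical vector, the majorant used in
Section \ref{s:special}, and the outline of the global argument. No result proved in
\cite{PPSS} is assumed.

\subsection{The global identity}
In Section \ref{s:global} we apply Conjecture \ref{c:GGP} to the adelization of
$F(\mat{m\tau}{z}{z}{\tau'/m})$. With this choice the additive character, the theta
function and the archimedean integral do not depend on $m$, and no metaplectic
representation has to be twisted. Like \cite{PPSS}, we quote Kohnen's newform theory and
Xue's value of the local integral at $2$.

\begin{remark}
The proof is linear in the constant of Conjecture \ref{c:GGP}. If $\xi(2)^2$ is replaced
there by $\xi(2)$, it gives \eqref{e:main} with $8\pi^{k+4}$ in place of $4\pi^{k+5}/3$.
A formal check, which we do not use, favours this variant. If $F$ is the Saito--Kurokawa
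lift of $f$, then shifting the three $L$-functions in $\LL(F,f)$ by $s$ and letting
$s\to0$ gives $3(2k-3)/(\pi^4L(\frac32,\pi_f))$. For $m=1$, the corresponding term of
\eqref{e:main} is then $\xi(2)$ times the Kohnen--Skoruppa value
$24\pi^k/(\Gamma(k)L(\frac32,\pi_f))$ recalled in \cite[Section 1.1]{PPSS}.
\end{remark}

\section{Local calculations}\label{s:local}

\subsection{Notation}
Let $E$ be a non-archimedean local field of characteristic zero, with integers $\OF$,
maximal ideal $\p=\varpi\OF$, valuation $v$ and odd residue cardinality $q$. Let $\psi$
have conductor $\OF$. In this section $J$ stands for the unimodular group $J(E)$, with
$J(\OF)$ of volume 1. Put $K=\GSp_4(\OF)$ and $d=\diag(1,\varpi,\varpi,1)$. Three compact
open subgroups of $J$ will occur:
\[
 K_0=J(\OF),\qquad K_1=dK_0d^{-1}=K_1'\ltimes[\p,\OF,\p],\qquad
 K_2=\Gamma_0(\p)\ltimes H(\OF).
\]
Here $K_1'=\SL_2(E)\cap\mat{\OF}{\p^{-1}}{\p}{\OF}$ and
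$\Gamma_0(\p)=\SL_2(E)\cap\mat{\OF}{\OF}{\p}{\OF}$. In any smooth representation of $J$,
let $P_i$ denote averaging over $K_i$. In a unitary representation this is the
orthogonal projection onto the $K_i$-fixed vectors.

Let $\phi=\mathbf 1_\OF$. By \eqref{e:weil} it spans the $H(\OF)$-fixed vectors of
$\omega$. It is also fixed by $\SL_2(\OF)$, embedded in $\meta_2(E)$ by the standard
splitting. If $\sigma$ is a genuine representation of $\meta_2(E)$, then
$\sigma\otimes\overline\omega$ is a representation of $J$, and it follows that
\begin{equation}\label{e:fixed}
 (\sigma\otimes\overline\omega)^{K_0}=\sigma^{\SL_2(\OF)}\otimes\phi,\qquad
 (\sigma\otimes\overline\omega)^{K_2}=\sigma^{\Gamma_0(\p)}\otimes\phi .
\end{equation}

\subsection{Representations of the metaplectic and Jacobi groups}\label{s:reps}
The facts in this subsection are taken from \cite{W91} and
\cite[Section 5.3 and Theorem 5.4.2]{BS98}. For $\delta\in\C^\times$, let
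$\tilde\pi(\delta)$ be the genuine principal series of $\meta_2(E)$ attached to $\psi$
and the character $a\mapsto\delta^{v(a)}$.
\begin{enumerate}
\item If $|\delta|=1$, then $\tilde\pi(\delta)$ is irreducible and tempered. Its
Waldspurger lift is unramified with Satake parameters $\delta^{\pm1}$.
\item If $\delta=\eps q^{-1/2}$ with $\eps=\pm1$, then $\tilde\pi(\delta)$ contains the
special representation $\tilde\sigma_\eps$, which is irreducible and tempered and has no
$\SL_2(\OF)$-fixed vector. Its Waldspurger lift is the Steinberg representation twisted
by $a\mapsto\eps^{v(a)}$. The quotient $\tilde\pi(\delta)/\tilde\sigma_\eps$ is an even
Weil representation, and so is unitary.
\end{enumerate}
Let $B\subset J$ be the group of all $n(b)t(a)[0,\mu,\kappa]$. Then
$\tilde\pi(\delta)\otimes\overline\omega$ is isomorphic to the representation
$\pi^J(\delta)$ by right translation on the smooth functions $\varphi\colon J\to\C$ that
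have compact support modulo $B$ and satisfy
\begin{equation}\label{e:induced}
 \varphi\big(n(b)t(a)[0,\mu,\kappa]\,j\big)=\psi(-\kappa)\,\delta^{v(a)}|a|^{3/2}\varphi(j).
\end{equation}

\subsection{The main local theorem}
Let $\pi=\chi_1\times\chi_2\rtimes\chi_0$ be an unramified tempered representation of
$\GSp_4(E)$ with trivial central character. Put $\alpha=\chi_1(\varpi)$,
$\beta=\chi_2(\varpi)$ and $\gamma=\chi_0(\varpi)$. These numbers lie on the unit circle
$\T$, and $s=(\alpha,\beta)$ can be any point of $\T^2$. Let $v_0\in\pi$ be a $K$-fixed
unit vector, and let
\[
 v_1=\pi(d)v_0 .
\]
Then $v_1$ is fixed by $K_1$. The restriction of $\pi$ to $G(E)$ is a finite orthogonal
sum of irreducible tempered representations with the same parameter, one of which
contains $v_0$. So we may use for $\pi$ the notation of Section \ref{s:conj} and the
following two results of Xue \cite[Proposition 2.2.1 and Section 4]{X17}.
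\begin{itemize}
\item[(X1)] If $\sigma$ is irreducible and tempered, then every product of smooth matrix
coefficients of $\pi$, $\sigma$ and $\overline\omega$ is absolutely integrable over $J$.
\item[(X2)] If $\sigma=\tilde\pi(\delta)$ with $|\delta|=1$, and $\Lambda_0\in\sigma$ is
a non-zero $\SL_2(\OF)$-fixed vector, then $I^\#(v_0,\Lambda_0,\phi)=1$.
\end{itemize}
From now on $\sigma$ is either $\tilde\pi(\delta)$ with $|\delta|=1$, or
$\tilde\sigma_\eps$ with $\delta=\eps q^{-1/2}$. Define
\[
 I^\#(\pi,\sigma)=q^2\sum_\Lambda I^\#(v_1,\Lambda,\phi),
\]
where $\Lambda$ runs over an orthogonal basis of $\sigma^{\Gamma_0(\p)}$. Conjugating the
variable of integration by $d$ turns this into the quantity called
$\alpha^\#(\pi,\sigma;\varpi)$ in \cite{PPSS}.

\begin{theorem}\label{t:local}
For $|\delta|=1$ and $\eps=\pm1$ we have
\[
 I^\#(\pi,\tilde\pi(\delta))=\frac2{q+1}\cdot
 \frac{(\alpha^{-1/2}+\alpha^{1/2})^2(\beta^{-1/2}+\beta^{1/2})^2}
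 {(1+\delta q^{-1/2})(1+\delta^{-1}q^{-1/2})},\qquad
 I^\#(\pi,\tilde\sigma_\eps)=\frac{1-\eps}{q+1}.
\]
\end{theorem}

We first record the normalizing factors. Put
\[
 D_s(X)=(1-\alpha X)(1-\alpha^{-1}X)(1-\beta X)(1-\beta^{-1}X),\qquad
 c(s)=\frac{\zeta_E(2)\zeta_E(4)}{\zeta_E(1)L(1,\pi,\Ad)} .
\]
Both are Laurent polynomials in $s$ that are invariant under the Weyl group $W$ of $G$,
and
\[
 D_s(-1)=|1+\alpha|^2|1+\beta|^2=(\alpha^{-1/2}+\alpha^{1/2})^2(\beta^{-1/2}+\beta^{1/2})^2.
\]
For $\sigma=\tilde\pi(\delta)$, the reciprocals of $L_\psi(\frac12,\pi\times\sigma)$ and
$L_\psi(1,\sigma,\Ad)$ are
$\prod_\pm(1-\delta^{\pm1}q^{-1/2})D_s(\delta^{\pm1}q^{-1/2})$ and
$(1-q^{-1})\prod_\pm(1-\delta^{\pm2}q^{-1})$. For $\sigma=\tilde\sigma_{-1}$ they are
$(1+q^{-1})D_s(-q^{-1})$ and $1-q^{-2}$. Hence
\begin{equation}\label{e:Lfactors}
 \LL(\pi,\tilde\pi(\delta))
 =c(s)\frac{(1+\delta q^{-1/2})(1+\delta^{-1}q^{-1/2})}
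 {D_s(\delta q^{-1/2})D_s(\delta^{-1}q^{-1/2})},\qquad
 \LL(\pi,\tilde\sigma_{-1})=\frac{c(s)}{D_s(-q^{-1})}.
\end{equation}

\subsection{Reduction to a single vector}
\begin{lemma}\label{l:vectors}
Let $\delta\in\C^\times$ be arbitrary. For $i=0,1$, the space $\pi^J(\delta)^{K_i}$ is
spanned by a function $\varphi_i$ with support $BK_i$ and $\varphi_i(1)=1$. Moreover,
\[
 P_1\varphi_0=\frac{q(1+\delta^{-1}q^{1/2})}{q+1}\,\varphi_1,\qquad
 P_0\varphi_1=\frac{1+\delta q^{1/2}}{q(q+1)}\,\varphi_0,\qquad
 P_1P_2\varphi_1=\frac2{q+1}\,\varphi_1 .
\]
\end{lemma}

\begin{proof}
The character in \eqref{e:induced} is trivial on $B\cap K_i$, so $\varphi_i$ exists. The
Iwasawa decomposition of $\SL_2(E)$ gives $J=\bigcup_{u\in E}B[u,0,0]K_i$. If $\varphi$
is $K_i$-fixed and $\varphi([u,0,0])\ne0$, then the identity
\[
 [u,0,0]\,n(b)=n(b)\,[0,ub,u^2b]\,[u,0,0]
\]
forces $\psi(u^2b)=1$ for all $b\in\p^{-i}$. Thus $u\in\p^i$, that is, $[u,0,0]\in K_i$.
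This proves the first assertion.

Let $w=\mat01{-1}0$ and $w'=t(\varpi)^{-1}w\in K_1'$. The cosets in
$\SL_2(\OF)/\Gamma_0(\p)$ are represented by $1$ and the $n(b)w$ with $b\in\OF/\p$. Those
in $K_1'/\Gamma_0(\p)$ are represented by $w'$ and the $n(b)$ with $b\in\p^{-1}/\OF$.
Since $K_2$ contains the Heisenberg parts of $K_0$ and $K_1$, every $K_2$-fixed $\varphi$
satisfies
\begin{equation}\label{e:averages}
 P_0\varphi(1)=\frac{\varphi(1)+q\varphi(w)}{q+1},\qquad
 P_1\varphi(1)=\frac{q\varphi(1)+\varphi(w')}{q+1},\qquad
 \varphi(w)=\delta q^{-3/2}\varphi(w').
\end{equation}
For $\varphi=\varphi_0$ we have $\varphi(1)=\varphi(w)=1$, which gives the first formula.
Now take $\varphi=P_2\varphi_1$. As $K_2=[\OF,0,\OF](K_1\cap K_2)$ and $[0,0,\OF]$ acts
trivially, $\varphi(j)=\int_\OF\varphi_1(j[u,0,0])\,du$. By the first paragraph
$\varphi(1)=q^{-1}$. Also $\varphi(w')=1$, because $w'[u,0,0]\in[0,E,0]w'$. Since
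$P_0P_2=P_0$, the other two formulas follow from \eqref{e:averages}.
\end{proof}

Let $\Pi=\sigma\otimes\overline\omega$, a unitary subrepresentation of $\pi^J(\delta)$.
By (X1), the sesquilinear form
\[
 (x,y)\longmapsto\int_J\langle(\pi\otimes\Pi)(j)x,y\rangle\,dj
\]
is defined on $\pi\otimes\Pi$, and it is $J$-invariant in each variable separately. Let
$\mathcal A(x)$ be its value at $(x,x)$. We write $x\equiv y$ if $x$ and $y$ have the
same image in the $J$-coinvariants of $\pi\otimes\Pi$. In that case
$\mathcal A(x)=\mathcal A(y)$. By \eqref{e:fixed},
\[
 \LL(\pi,\sigma)\,I^\#(\pi,\sigma)=q^2\sum_u\mathcal A(v_1\otimes u),
\]
where $u$ runs over an orthonormal basis of $\Pi^{K_2}$. Since $K_1$ fixes $v_1$, we have
$v_1\otimes u\equiv v_1\otimes P_1u$ for all $u\in\Pi$. In particular,
\begin{equation}\label{e:zero}
 I^\#(\pi,\sigma)=0\qquad\text{if }\varphi_1\notin\Pi .
\end{equation}
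Suppose that $\varphi_1\in\Pi$, and let $u_1=\varphi_1/\|\varphi_1\|$. Then
$P_1u=\langle u,u_1\rangle u_1$, and Lemma \ref{l:vectors} gives
$\sum_u|\langle u,u_1\rangle|^2=\langle P_1P_2u_1,u_1\rangle=2/(q+1)$. Therefore
\begin{equation}\label{e:reduction}
 I^\#(\pi,\sigma)=\frac2{q+1}\cdot\frac{A(s,\delta)}{\LL(\pi,\sigma)},
 \qquad\text{where } A(s,\delta)=q^2\mathcal A(v_1\otimes u_1).
\end{equation}

\subsection{The principal series case}
Let $|\delta|=1$, so that $\Pi=\pi^J(\delta)$, and let $u_0=\varphi_0/\|\varphi_0\|$.

\begin{lemma}\label{l:hecke}
We have\/ $q^2(q+1)\,v_1\otimes u_0\equiv q^{3/2}\gamma(1+\alpha)(1+\beta)\,v_0\otimes u_0$.
\end{lemma}

\begin{proof}
The double coset $KdK$ defines the Hecke operator $T(\varpi)$. Its eigenvalue on $v_0$
is $q^{3/2}$ times the trace of the spin Satake parameter, so
\begin{equation}\label{e:hecke}
 \sum_{g\in KdK/K}\pi(g)v_0\otimes u_0=q^{3/2}\gamma(1+\alpha)(1+\beta)\,v_0\otimes u_0 .
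\end{equation}
The map $g\mapsto g\OF^4/\varpi\OF^4$ identifies $KdK/K$ with the set of the
$(q+1)(q^2+1)$ Lagrangian planes in $\mathbb F_q^4$. The group $K_0$ maps onto the
stabilizer of $e_2$ in $\Sp_4(\mathbb F_q)$. By Witt's theorem it has two orbits: the
$q+1$ planes that contain $e_2$, and the $q^2(q+1)$ that do not. As $K_0$ fixes $u_0$,
the terms of \eqref{e:hecke} within one orbit are congruent to each other.

The large orbit is represented by $d$, so its terms are congruent to $v_1\otimes u_0$.
The small orbit is represented by $d'=\diag(\varpi,1,1,\varpi)$. For $\kappa\in\p^{-1}$,
the element $[0,0,\kappa]$ fixes $\pi(d')v_0$ and multiplies $u_0$ by $\psi(-\kappa)$.
Since $\psi$ is non-trivial on $\p^{-1}$, it follows that $\pi(d')v_0\otimes u_0\equiv0$.
\end{proof}

Now $v_1\otimes u_0\equiv\langle u_0,u_1\rangle\,v_1\otimes u_1$. The number
$|\langle u_0,u_1\rangle|^2$ is the eigenvalue of $P_0P_1$ on $u_0$, so by Lemma
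\ref{l:vectors}
\[
 |\langle u_0,u_1\rangle|^2=\frac{q\,(1+\delta q^{-1/2})(1+\delta^{-1}q^{-1/2})}{(q+1)^2}.
\]
By (X2) and \eqref{e:fixed}, $\mathcal A(v_0\otimes u_0)=\LL(\pi,\sigma)$. Applying
$\mathcal A$ to both sides of Lemma \ref{l:hecke} and dividing by $q^3$, we obtain
\[
 (1+\delta q^{-1/2})(1+\delta^{-1}q^{-1/2})\,A(s,\delta)=D_s(-1)\,\LL(\pi,\sigma).
\]
Together with \eqref{e:reduction}, this is the first formula of Theorem \ref{t:local}.
By \eqref{e:Lfactors} it can also be written as
\begin{equation}\label{e:R}
 A(s,\delta)=R(s,\delta):=
 \frac{c(s)D_s(-1)}{D_s(\delta q^{-1/2})D_s(\delta^{-1}q^{-1/2})}\qquad(|\delta|=1).
\end{equation}

\subsection{The special case}\label{s:special}
Let $\sigma=\tilde\sigma_\eps$ and $\delta=\eps q^{-1/2}$. By \eqref{e:fixed},
$\varphi_0\notin\Pi$. If $\eps=1$, then $P_0\varphi_1$ is a non-zero multiple of
$\varphi_0$ by Lemma \ref{l:vectors}. Hence $\varphi_1\notin\Pi$, and
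$I^\#(\pi,\sigma)=0$ by \eqref{e:zero}.

If $\eps=-1$, the same lemma gives $P_0\varphi_1=0$ and $P_1\varphi_0=a\varphi_1$ with
$a\ne0$. In the unitary quotient $\pi^J(\delta)/\Pi$ we then have
\[
 a\langle\varphi_1,\varphi_1\rangle=\langle P_1\varphi_0,\varphi_1\rangle
 =\langle\varphi_0,\varphi_1\rangle=\langle\varphi_0,P_0\varphi_1\rangle=0,
\]
so $\varphi_1\in\Pi$. In view of \eqref{e:Lfactors} and \eqref{e:reduction}, the next
proposition finishes the proof of Theorem \ref{t:local}.

\begin{proposition}\label{p:limit}
Let $\delta_0=-q^{-1/2}$. Then $A(s,\delta_0)=c(s)/D_s(-q^{-1})$ for all $s\in\T^2$.
\end{proposition}

\begin{proof}
Let $\Phi_s(g)=\langle\pi(g)v_0,v_0\rangle$ for $g\in G(E)$. This is the zonal spherical
function of $G(E)$ with parameter $s$. We use the following standard facts
\cite[Chapters III and V]{M71}. The value $\Phi_s(g)$ is continuous and $W$-invariant in
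$s$, and the integral formula for it shows that $|\Phi_s|\le\Phi_{(1,1)}$. The spherical
Plancherel measure $d^*s$ on $\T^2$ is finite and has full support. Finally, by the
Satake isomorphism and the inversion formula, the function
\[
 \eta_Q(g)=\int_{\T^2}Q(s)\Phi_s(g)\,d^*s
\]
has compact support for every $W$-invariant Laurent polynomial $Q$.

For any $\delta\in\C^\times$, let $\Omega_\delta(j)$ be the scalar by which
$P_1\circ\pi^J(\delta)(j)$ acts on $\varphi_1$. It is the mean of $\varphi_1$ over the
finite set $K_1jK_1/K_1$. So $\Omega_\delta$ is $K_1$-bi-invariant, and by
\eqref{e:induced} each value $\Omega_\delta(j)$ is a Laurent polynomial in $\delta$. If
$\delta\in\T\cup\{\delta_0\}$, then $\Omega_\delta(j)=\langle\Pi(j)u_1,u_1\rangle$, and
thus
\[
 A(s,\delta)=q^2\int_J\Phi_s(d^{-1}jd)\,\Omega_\delta(j)\,dj .
\]
By (X1) for $s=(1,1)$, the integrand has an integrable majorant that is independent of
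$s$. Hence $A(s,\delta)$ is continuous and $W$-invariant in $s$, and Fubini's theorem
gives
\begin{equation}\label{e:tested}
 \int_{\T^2}Q(s)A(s,\delta)\,d^*s=q^2\int_J\eta_Q(d^{-1}jd)\,\Omega_\delta(j)\,dj
 \qquad(\delta\in\T\cup\{\delta_0\}).
\end{equation}
The integral on the right is a finite sum, so it defines a Laurent polynomial
$N_Q(\delta)$ on $\C^\times$. By \eqref{e:R},
\begin{equation}\label{e:continued}
 N_Q(\delta)=\int_{\T^2}Q(s)R(s,\delta)\,d^*s
\end{equation}
for $|\delta|=1$. Both sides are holomorphic on the annulus $q^{-1/2}<|\delta|<q^{1/2}$,
so \eqref{e:continued} holds there.

Now put $\delta=\delta_0/r$ and let $r\uparrow1$. We have
\[
 R(s,\delta_0/r)=\frac{c(s)}{D_s(-r^{-1}q^{-1})}\cdot
 \frac{|1+\alpha|^2\,|1+\beta|^2}{|1+r\alpha|^2\,|1+r\beta|^2}.
\]
Since $|1+r\alpha|^2=(1-r)^2+r|1+\alpha|^2$, and likewise for $\beta$, the second factor
is at most $r^{-2}$. It tends to 1 outside the set where $\alpha=-1$ or $\beta=-1$. That
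set is null, because $d^*s$ has a density with respect to Haar measure. By dominated
convergence and \eqref{e:tested},
\[
 \int_{\T^2}Q(s)A(s,\delta_0)\,d^*s=N_Q(\delta_0)
 =\int_{\T^2}Q(s)\frac{c(s)}{D_s(-q^{-1})}\,d^*s .
\]
The polynomials $Q$ are uniformly dense among the continuous $W$-invariant functions on
$\T^2$. The difference $A(s,\delta_0)-c(s)/D_s(-q^{-1})$ is such a function, so its norm
in $L^2(d^*s)$ is zero. Being continuous, it vanishes everywhere.
\end{proof}

\section{Global results}\label{s:global}
Let $F$ and $m$ be as in Theorem \ref{t:main}.

\subsection{The Siegel form and the theta function}\label{s:data}
Let $\Psi_F$ be the adelization of $F$ on $\GSp_4(\A)$, with trivial central character.
Its restriction to $G(\A)$ generates an irreducible cuspidal representation
\cite[Theorem 3.1]{NPS13}. This representation is tempered \cite{We09}, hence generic at
the finite places, where it is unramified. Its transfer to $\GL_5$ is cuspidal
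\cite[Section 5.1]{PSS14}. Let $d=\diag(1,m,m,1)\in\GSp_4(\Q)$, with finite and infinite
parts $d_\fin$ and $d_\infty$, and define
\[
 \Psi(g)=\Psi_F(gd_\fin)=\Psi_F(d^{-1}gd\cdot d_\infty^{-1}),\qquad g\in G(\A).
\]
Conjugation by $d$ preserves $G(\Q)$ and the Tamagawa measure, and
$d_\infty\in\R^\times G(\R)$. So $\Psi$ is a pure tensor in a representation with the same
properties and the same $L$-functions, and its matrix coefficient at $g$ is that of
$\Psi_F$ at $d_\fin^{-1}gd_\fin$. Its local components are therefore the lowest weight
vector at $\infty$, the spherical vector at $p\nmid m$, and the vector $v_1$ of Section
\ref{s:local} (with $\varpi=m$) at $p\mid m$.

Let $\phi=\mathbf 1_{\frac12\widehat\Z}\otimes\phi_\infty$, where
$\phi_\infty(u)=e^{-2\pi u^2}$. Since $\Sp_4(\Z)\bs\H_2$ has volume $\pi^3/270$,
\begin{equation}\label{e:norms}
 \langle\Psi,\Psi\rangle=\frac{270}{\pi^3}\langle F,F\rangle,\qquad
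 \langle\phi,\phi\rangle=2\cdot\frac12=1 .
\end{equation}
For $j=[\lambda,\mu,\kappa]g_\tau\in J(\R)$, put $z=\lambda\tau+\mu$ and
$z'=\lambda^2\tau+\lambda\mu+\kappa$. Then $j$ maps $i1_2\in\H_2$ to
$\mat{\tau}{z}{z}{i+z'}$. From $\Psi(j)=\Psi_F(d_\infty^{-1}j)$, from
$\omega(g_\tau)\phi_\infty(u)=y^{1/4}e(u^2\tau)$ and from \eqref{e:weil}, we get
\begin{equation}\label{e:classical}
 \Psi(j)=y^{k/2}F(\mat{m\tau}{z}{z}{(i+z')/m}),\qquad
 \omega(j)\phi_\infty(u)=y^{1/4}e(z'+2uz+u^2\tau).
\end{equation}

\subsection{Half-integral weight forms}\label{s:half}
For $h\in S^+_{k-\frac12}(\Gamma_0(4m))$, let $\Lambda_h$ be the adelization of
$h(\tau/4)$. This is the genuine automorphic form of weight $k-\frac12$ with
$\Lambda_h(g_\tau)=y^{k/2-1/4}h(\tau/4)$. It equals $2^{k-1/2}$ times the right translate
by $t(2)_\fin$ of the adelization of $h$, so
\begin{equation}\label{e:hnorm}
 \langle\Lambda_h,\Lambda_{h'}\rangle=\frac3\pi\,4^{k-1/2}\langle h,h'\rangle .
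\end{equation}
We quote Kohnen's newform theory \cite[Theorem 2]{K82} in its adelic form; see \cite{W81}
and \cite[Sections 9 and 10]{BM07}. There is an orthogonal decomposition into Hecke
eigenspaces
\begin{equation}\label{e:kohnen}
 S^+_{k-\frac12}(\Gamma_0(4m))=\bigoplus_{C\mid m}\ \bigoplus_{f\in\B^\new_{2k-2}(C)}
 \mathcal V_f .
\end{equation}
For each $f$, the complex conjugates $\overline{\Lambda_h}$ with $h\in\mathcal V_f$ lie
in one irreducible genuine cuspidal representation $\sigma$, whose Waldspurger lift
relative to $\psi$ is $\pi_f$. They form the subspace
\begin{equation}\label{e:tensor}
 \bigotimes_{p\mid m}\sigma_p^{\Gamma_0(p\Z_p)}\otimes\bigotimes_{v\nmid m}\C\Lambda_v .
\end{equation}
Here $\Lambda_\infty$ is the conjugate of a lowest weight vector of weight $k-\frac12$,
the vector $\Lambda_p$ is spherical for $p\nmid2m$, and $\Lambda_2$ is the conjugate of
the $t(2)$-translate of the local plus space vector. The representation $\sigma$ is
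tempered by Deligne's theorem. For odd $p$ we have
\begin{equation}\label{e:components}
 \sigma_p=\tilde\pi(\delta_p)\ \text{ if }p\nmid C,\qquad
 \sigma_p=\tilde\sigma_{-w_p}\ \text{ if }p\mid C.
\end{equation}
The sign arises because the Steinberg representation twisted by $a\mapsto\eps^{v(a)}$ has
Atkin--Lehner eigenvalue $-\eps$. At the prime 2 we use the same result of Xue as
\cite{PPSS} does, namely \cite[Proposition 4.3 and Section 6]{X18}.
\begin{itemize}
\item[(X3)] For spherical $\Psi_2$ and for $\Lambda_2$ as above,
$I^\#(\Psi_2,\Lambda_2,\mathbf 1_{\frac12\Z_2})=\frac12$.
\end{itemize}

\subsection{The period as a Petersson product}
\begin{proposition}\label{p:period}
For every $h\in S^+_{k-\frac12}(\Gamma_0(4m))$,
\[
 \FJ(\Psi,\overline{\Lambda_h},\phi)=\frac{e^{-2\pi}}{2m}\,
 \langle\Lambda_{f_m},\Lambda_h\rangle .
\]
\end{proposition}

\begin{proof}
Let $\Psi^\flat(g)=\int_{H(\Q)\bs H(\A)}\Psi(ng)\overline{\Theta(ng,\phi)}\,dn$. It is
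enough to show that $\Psi^\flat=\frac{e^{-2\pi}}{2m}\Lambda_{f_m}$. Both sides are
continuous genuine functions on $\SL_2(\Q)\bs\meta_2(\A)$ of weight $k-\frac12$. By
strong approximation we need only compare them at the points $g_\tau$. There the
integrand is right invariant under $[m\widehat\Z,\widehat\Z,m\widehat\Z]$, so the
integral is the mean over $(\lambda,\mu,\kappa)\in[0,m]\times[0,1]\times[0,m]$.

For $r\in\Z$, put
\[
 \theta_r=e(z'+rz+r^2\tau/4),\qquad c_r=\sum_na(n,r,m)\,e\big((4nm-r^2)\tau/4\big).
\]
By \eqref{e:classical}, $\Theta(j,\phi)=y^{1/4}\sum_r\theta_r$. The mean over $\kappa$
keeps only the Fourier coefficients of $F$ with $l=m$, and these contribute
$e^{-2\pi}y^{k/2}\sum_rc_r\theta_r$ to $\Psi(j)$. The mean over $\mu$ then removes the
products $\theta_r\overline{\theta_{r'}}$ with $r\neq r'$. Thus
\[
 \Psi^\flat(g_\tau)=\frac{e^{-2\pi}y^{k/2+1/4}}m\int_0^m\sum_{r\in\Z}
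 c_r\,e^{-4\pi y(\lambda+r/2)^2}\,d\lambda .
\]
Since $a(n,r,m)=a(n+r+m,r+2m,m)$, the number $c_r$ depends only on $r$ modulo $2m$. So
the last integral unfolds to
$\sum_{r=0}^{2m-1}c_r\int_\R e^{-4\pi y\lambda^2}d\lambda$, which is
$f_m(\tau/4)/(2\sqrt y)$ by \eqref{e:fm}.
\end{proof}

\subsection{The archimedean integral}
The following value is also computed in \cite[Section 3]{PPSS}, following \cite{X18}.

\begin{lemma}\label{l:arch}
We have $I(\Psi_\infty,\Lambda_\infty,\phi_\infty)
=\dfrac{(4\pi)^{k+1}e^{-4\pi}}{(2k-3)\Gamma(k)}$.
\end{lemma}

\begin{proof}
The integrand is right $\SO(2)$-invariant, so let $j=[\lambda,\mu,\kappa]g_\tau$. Put
\[
 \rho=\frac{2i\sqrt y}{\tau+i},\qquad U=z'-\frac{z^2}{\tau+i}.
\]
In a holomorphic discrete series of scalar weight $\ell$, the normalized lowest weight
matrix coefficient at $g=\mat ABCD$ is $\det(Ci+D)^{-\ell}\det((g\cdot i+i)/2i)^{-\ell}$.
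This gives $\rho^k(1+U/2i)^{-k}$ for $\Psi_\infty$ and $\overline{\rho}^{\,k-1/2}$ for
$\Lambda_\infty$. For $\phi_\infty$, formula \eqref{e:classical} and a Gaussian integral
give $\rho^{1/2}e(U)$. The integrand is therefore
$|\rho|^{2k}(1+U/2i)^{-k}\,\overline{e(U)}$.

Write $(\tau+i)^{-1}=a-ib$. Then
$\operatorname{Im}U=(1-b)\lambda^2+2a\lambda\mu+b\mu^2$ is a positive definite form of
determinant $|\rho|^2/4$. Also $U-\kappa$ does not depend on $\kappa$. Fourier inversion
applied to
\[
 (1+U/2i)^{-k}=\frac{(4\pi)^k}{\Gamma(k)}\int_0^\infty u^{k-1}e^{-4\pi u}e(uU)\,du
\]
shows that the integral over $\kappa$ is
$\frac{(4\pi)^ke^{-4\pi}}{\Gamma(k)}|\rho|^{2k}e^{-4\pi\operatorname{Im}U}$. Next,
$\iint e^{-4\pi\operatorname{Im}U}d\lambda\,d\mu=1/(2|\rho|)$. Finally,
$|\rho|^2=1-|\frac{\tau-i}{\tau+i}|^2$, so passing to the unit disc gives
\[
 \frac12\int_\H|\rho|^{2k-1}\,\frac{dx\,dy}{y^2}
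 =4\pi\int_0^1(1-r^2)^{k-5/2}\,r\,dr=\frac{4\pi}{2k-3}.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}
\begin{theorem}\label{t:global}
Assume Conjecture \ref{c:GGP}. Let $C\mid m$ and $f\in\B^\new_{2k-2}(C)$, and let $\B_f$
be an orthogonal basis of $\mathcal V_f$. Then
\[
 \sum_{h\in\B_f}\frac{|\langle f_m,h\rangle|^2}{\langle F,F\rangle\langle h,h\rangle}
 =\frac{4\pi^{k+5}}{3(2k-3)\Gamma(k)}\,\LL(F,f)\prod_{p\mid m}r_p(F,f).
\]
\end{theorem}

\begin{proof}
The sum does not depend on the basis. By \eqref{e:hnorm} and \eqref{e:tensor}, we may
assume that the forms $\overline{\Lambda_h}$ are the pure tensors $\otimes_v\Lambda_v$ in
which, for each $p\mid m$, the vector $\Lambda_p$ runs over an orthogonal basis of
$\sigma_p^{\Gamma_0(p\Z_p)}$. Apply Conjecture \ref{c:GGP} to
$(\Psi,\overline{\Lambda_h},\phi)$. By Proposition \ref{p:period}, \eqref{e:norms} and
\eqref{e:hnorm}, its left side is
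\[
 \frac{e^{-4\pi}}{4m^2}\cdot\frac{3\cdot4^{k-1/2}}{\pi}\cdot\frac{\pi^3}{270}\cdot
 \frac{|\langle f_m,h\rangle|^2}{\langle F,F\rangle\langle h,h\rangle}.
\]
On the right side, $b=1$ and $\xi(2)C_G=1$, and the remaining archimedean zeta and
$L$-factors cancel against $\LL(\pi_\infty,\sigma_\infty)$. By Lemma \ref{l:arch}, (X3)
and (X2), the right side is
\[
 \frac{\zeta(2)\zeta(4)}2\,\LL(F,f)\cdot\frac{(4\pi)^{k+1}e^{-4\pi}}{(2k-3)\Gamma(k)}
 \cdot\frac12\cdot\prod_{p\mid m}I^\#(\Psi_p,\Lambda_p,\phi_p).
\]
Since $\zeta(2)\zeta(4)=\pi^6/540$, we find that
\[
 \frac{|\langle f_m,h\rangle|^2}{\langle F,F\rangle\langle h,h\rangle}
 =\frac{4\pi^{k+5}}{3(2k-3)\Gamma(k)}\,\LL(F,f)
 \prod_{p\mid m}p^2I^\#(\Psi_p,\Lambda_p,\phi_p).
\]
Summing over $h$ replaces the last product by $\prod_{p\mid m}I^\#(\pi_{F,p},\sigma_p)$.
By Theorem \ref{t:local} and \eqref{e:components}, this equals $\prod_{p\mid m}r_p(F,f)$.
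\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Sum the identity of Theorem \ref{t:global} over $C$ and $f$. By \eqref{e:kohnen} and
Parseval's identity, the left sides add up to
$\langle f_m,f_m\rangle/\langle F,F\rangle$.
\end{proof}

\end{document}
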